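\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{$H$-theorems and entropy relaxation for random exchanges with a general redistribution law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ulam's redistribution of energy problem an $H$-theorem is known for the uniform law and, more generally, for symmetric beta laws. We prove, with no regularity assumptions, that no other nondegenerate law admits a monotone functional of Boltzmann's form. In particular, the relative entropy to the steady state is monotone only for beta laws. Every law nevertheless has a strictly decreasing $H$-function, which we construct from the information in a Poisson coarse-graining of the energy. For laws with a continuous density and power-like edges we also find the exact exponential rate at which the ordinary relative entropy vanishes. For uniform redistribution the entropy deficit after $n$ steps is $O((4/9)^n)$ whenever the initial entropy and the moment of order $7/2$ are finite. Neither number can be lowered.
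\end{abstract}

\maketitle

A linear Markov evolution never increases the relative entropy $D(p\|q)=\int\ln(dp/dq)\,dp$ between the current distribution $p$ and a stationary one $q$, whether or not detailed balance holds \cite{inf}. In nonlinear kinetic theory the usual proof needs more: a collision must preserve the product of two stationary distributions. Monotonicity has been conjectured for some collision models without this property \cite{MPV}, and it is natural to ask how much of the $H$-theorem survives when the property is lost.

A basic model for this question is Ulam's redistribution problem \cite{U}, also studied as a random market \cite{gl}. Particles are paired at random, and one member of each pair receives a random fraction $\epsilon\in[0,1]$ of the pair's energy. One step maps the energy distribution $p$ to
\begin{equation}\label{T}
Tp=\text{the law of }\epsilon(X+Y),
\end{equation}
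where $X,Y,\epsilon$ are independent and $X,Y$ have law $p$. The redistribution law is symmetric under $\epsilon\to1-\epsilon$. We exclude only the two degenerate cases in which $\epsilon=1/2$ almost surely or $\epsilon\in\{0,1\}$ almost surely. The mean energy is conserved, so we work in the set $\cP$ of probability laws on $[0,\infty)$ with unit mean. It contains a unique steady state $p_*$ \cite{U,DL}. We write
\[
K(p)=D(p\|p_*),\qquad m_r(p)=\int x^r\,dp,\qquad \lambda_r=2\,\E\epsilon^r .
\]
For $r\ge1$ the function $\lambda_r$ is continuous and strictly decreasing, and $\lambda_1=1$.

For uniform $\epsilon$, Apenko \cite{A1} proved that the entropy $S(p)=-\int p\ln p\,dx$ cannot decrease under (\ref{T}), and asked for Lyapunov functions for other laws. He later treated the beta densities
\begin{equation}\label{beta}
w(t)\propto[t(1-t)]^{a-1},\qquad a>0,
\end{equation}
for which $S(p)+(a-1)\int\ln x\,dp$ is monotone \cite{A2,A3}. Those papers leave open whether an $H$-theorem exists for the remaining laws, or for exchanges with savings. Contraction in weak probability metrics is well known for such maps \cite{R,MT}, but by itself it does not control the entropy. As for rates, Cao, Jabin and Motsch \cite{CJM} studied the uniform model in continuous time. For data with exponential tails they obtained algebraic decay of the relative entropy, and exponential decay near equilibrium.

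We prove three statements. The first determines all $H$-theorems of Boltzmann's form.

\medskip\noindent
(I) {\em Let $\nu$ be a measure on $[0,\infty)$ with $\int e^{-cx}d\nu<\infty$ for some $c$, and let $D(p\|\nu)$ be finite for some $p\in\cP$. Then $D(Tp\|\nu)\le D(p\|\nu)$ for all $p\in\cP$ if and only if $\epsilon$ has a density (\ref{beta}) and $d\nu\propto x^{a-1}e^{bx}dx$ for some real $b$.}
\medskip

This covers $K(p)$ and also the free energies $\int U\,dp-S(p)$, for which $d\nu=e^{-U}dx$. The ``if'' part is Apenko's theorem.

For other laws a different kind of functional is therefore needed. Let a fair bit $\xi$ decide whether $X$ is drawn from $p$ or from $p_*$. Suppose that we observe only a Poisson variable $N_s$ with conditional mean $sX$, so that $s$ measures the resolution. With $I$ denoting mutual information, put
\begin{equation}\label{H}
I_s(p)=I(\xi;N_s),\qquad H_r(p)=\sup_{s>0}s^{-r}I_s(p).
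\end{equation}

\noindent
(II) {\em For every redistribution law and every $p\in\cP$ other than $p_*$, we have $0\le H_1(Tp)<H_1(p)\le2$, and $H_1(T^np)\to0$. If $m_r(p)<\infty$ with $1<r\le2$, then $H_r(Tp)\le\lambda_rH_r(p)<\infty$.}
\medskip

The third statement gives the relaxation rate of the ordinary relative entropy, whether or not it is monotone.

\medskip\noindent
(III) {\em Let $\epsilon$ have a density $w$ that is continuous on $(0,1)$, with $w(t)/t^{a-1}$ between two positive constants on some interval $(0,t_0]$, where $a>0$. Let $p\in\cP$ have $K(p)<\infty$, and put $K_n=K(T^np)$. Then $K_n\to0$. If $m_r(p)<\infty$ with $r>1$, then
\begin{equation}\label{upper}
K_n\le C(\lambda_r^n+\lambda_2^{2n}).
\end{equation}
If also $r>2$ and $m_2(p)\ne m_2(p_*)$, then $K_n\ge c\lambda_2^{2n}$ with $c>0$. Finally, let $r_*=\sup\{r:m_r(p)<\infty\}$ and $\lambda_\infty=0$. Whenever $m_2(p)\neq m_2(p_*)$, including the case $m_2(p)=\infty$,}
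\begin{equation}\label{rate}
\limsup_{n\to\infty}K_n^{1/n}=\max(\lambda_{r_*},\lambda_2^2).
\end{equation}

The idea behind (I) is to store part of the energy in a few very energetic particles, a device familiar from the counterexamples of Bobylev and Cercignani \cite{BC}. Monotonicity then constrains the remaining particles, whose mean energy is less than one, so strongly that $p_*$ must be a gamma distribution. Statement (II) combines the two information inequalities used in \cite{A1} with the weighting over scales used in smoothing metrics \cite{RY}; for information in the Poisson channel see \cite{AW}. For (III) we show that one step leaves an arbitrarily small fraction of $K_n$, apart from a squared weak distance and the energy associated with exceptionally energetic ancestors. A similar competition between moments and tails occurs in the entropic central limit theorem \cite{BCG}.

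Below, $c$ and $C$ denote positive constants that may change from line to line and never depend on $n$. We use the standard properties of relative entropy \cite{inf,DE}: convexity, weak lower semicontinuity, data processing, Pinsker's inequality, and
\begin{equation}\label{DV}
\int\varphi\,dp\le D(p\|q)+\ln\int e^{\varphi}dq\qquad(\varphi\ge0).
\end{equation}

Let us first recall the tree representation of the dynamics \cite{DL}. The law $T^np$ is that of
\begin{equation}\label{tree}
X_n=\sum_v\pi_vX_v .
\end{equation}
The sum runs over the $2^n$ ancestors of a particle. The $X_v$ are independent with law $p$ and are independent of the weights. Each $\pi_v$ is the product of the $n$ fractions along a line of descent. Hence
\begin{equation}\label{many}
\E\sum_v\pi_v^r=\lambda_r^n,\qquad \E\sum_v\pi_vf(\pi_v)=\E f(\hat\pi_n),
\end{equation}
where $\hat\pi_n$ is a product of $n$ independent factors with law $2t\,\PP(\epsilon\in dt)$. Since $\E\hat\pi_n=\lambda_2^n$, we have $\hat\pi_n\to0$ in probability.

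The total weight $W_n=\sum_v\pi_v$ is a martingale with $\E W_{n+1}^2=\lambda_2(\E W_n^2+1)$. It therefore converges in $L^2$ to a variable $X_*$, whose law is the fixed point $p_*$. Also $\E X_*^2=\lambda_2/(1-\lambda_2)>1$. For an initial law with any finite mean $m$,
\begin{equation}\label{conv}
\E|X_n-mX_*|\to0 .
\end{equation}
Indeed, $\E(X_n-mW_n)^2\le C\lambda_2^n$ for bounded data, and the general case follows by truncation in $L^1$.

We shall use the notation
\[
F(t)=\PP(\epsilon\le t),\quad G(x)=\PP(X_*\le x),\quad \bar G(x)=\PP(X_*\ge x),
\]
\[
\beta=\sup\{t:\E e^{tX_*}<\infty\}=\liminf_{x\to\infty}x^{-1}\ln[1/\bar G(x)] .
\]
Since $\lambda_k<1$ for $k\ge2$, induction on $k$ shows that each moment of $W_n$ is bounded in $n$. The numbers $M_k=\E X_*^k/k!$ are thus finite, and
\[
M_k=\frac{\lambda_k}{2}\sum_{j=0}^kM_jM_{k-j},\qquad M_0=M_1=1.
\]
For $k\ge2$ this gives $M_k\le C\sum_{j=1}^{k-1}M_jM_{k-j}$. Comparison with the Catalan numbers yields $M_k\le(4C)^{k-1}$, so $\beta>0$. In the other direction, $M_{2k}\ge\lambda_{2k}M_k^2/2$, while symmetry gives $\lambda_k/2\ge F(1/k)/4$ for $k\ge2$. Thus $2^{-n}\ln M_{2^n}\ge\sum_{j=1}^n2^{-j}\ln[F(2^{-j})/4]$, and
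\begin{equation}\label{crit}
\sum_{j\ge1}2^{-j}\ln\frac1{F(2^{-j})}<\infty\quad\Longrightarrow\quad\beta<\infty .
\end{equation}
A weaker tail bound holds for every law. Choose $b>1/2$ with $\rho=\PP(\epsilon\ge b)>0$. Stationarity gives $\rho\bar G(2bx)\ge[\rho\bar G(x)]^2$. Iterating from $\bar G(1)>0$, we get
\begin{equation}\label{poly}
\ln[1/\bar G(L)]\le CL^\kappa\quad(L\ge1),\qquad\kappa=\ln2/\ln(2b).
\end{equation}

We now prove (I), starting with a reduction to $\nu=p_*$. Assume that $D(\cdot\|\nu)$ is monotone on $\cP$. Multiplying $\nu$ by $Ce^{-cx}$ changes this functional on $\cP$ only by a constant, so we may take $\nu$ to be a probability measure. By (\ref{conv}) and lower semicontinuity, $p_*$ minimizes $D(\cdot\|\nu)$ on $\cP$, and the minimum is finite.

Let $f=dp_*/d\nu$. The measure $\nu$ charges both sides of $x=1$, because $p_*$ does. If $\nu\{f=0\}>0$, some $p\in\cP$ with bounded $dp/d\nu$ therefore charges $\{f=0\}$. Passing to $(1-t)p_*+tp$ changes the functional by at most $Ct+p\{f=0\}\,t\ln t$, which is negative for small $t$. Hence $f>0$ almost everywhere with respect to $\nu$. The variations $(1+th)p_*$ now show that $\int h\ln f\,dp_*=0$ for all bounded $h$ with $\int h\,dp_*=\int xh\,dp_*=0$. Consequently $\ln f$ is an affine function of $x$. So $d\nu\propto e^{bx}dp_*$ for some $b$, and our assumption becomes
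\begin{equation}\label{mono}
K(Tp)\le K(p)\qquad\text{for all }p\in\cP .
\end{equation}

To apply (\ref{mono}) to a law $q$ of mean $m\le1$, we supply the missing energy from the tail of $p_*$. For $L\ge2$ put
\[
q_L=(1-\delta)q+\delta\,p_*(\,\cdot\mid x\ge L),
\]
with $\delta$ chosen so that $q_L\in\cP$. Then $\delta\le(1-m)/(L-m)\le1/L$. By (\ref{mono}) and convexity,
\begin{equation}\label{res}
K(Tq_L)\le K(q)+\delta\ln[1/\bar G(L)] .
\end{equation}

Our first use of (\ref{res}) is to show that $\beta<\infty$. If $F(0)>0$, this follows at once from (\ref{crit}), so suppose that $F(0)=0$. Put $V=-\ln G$. For $x$ with $V(x)<\infty$, let $q$ be $p_*$ conditioned on $[0,x]$. Its mean is at most one, and $K(q)=V(x)$.

Since $\PP(G(X_*)\le u)\le u$, we have $\E e^{(1-1/L)V(X_*)}\le L$. Moreover, $Tq_L\ge(1-1/L)^2Tq$ as measures, and $V$ is nonnegative and nonincreasing. Apply (\ref{DV}) to $Tq_L$ with $\varphi=(1-1/L)V$, and use (\ref{res}) and (\ref{poly}). This gives
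\[
(1-1/L)^3\,\E V(2\epsilon x)\le K(Tq_L)+\ln L\le V(x)+CL^\kappa .
\]
The choice $L=2[1+V(x)]^{1/(\kappa+1)}$ yields
\begin{equation}\label{drift}
\E V(2\epsilon x)\le V(x)+C[1+V(x)]^{\kappa/(\kappa+1)} .
\end{equation}

Let $\Pi_n$ be a product of $n$ independent copies of $2\epsilon$, and put $u_n=1+\E V(\Pi_n)$. Here $u_0=1+V(1)<\infty$. By (\ref{drift}) and Jensen's inequality, $u_{n+1}\le u_n+Cu_n^{\kappa/(\kappa+1)}$, so $u_n\le Cn^{\kappa+1}$ for $n\ge1$. Since $\epsilon$ is not constant, $\E\sqrt{2\epsilon}=e^{-c}<1$, and Markov's inequality gives $\PP(\Pi_n\le e^{-cn})\to1$. Thus $V(e^{-cn})\le2u_n$ for large $n$, and
\begin{equation}\label{Vlog}
V(x)\le C[\ln(1/x)]^{\kappa+1}\qquad(0<x\le1/2).
\end{equation}

This bound can be transferred to $F$. Stationarity gives $G(0)=G(0)^2$, hence $G(0)=0$. It also gives
\[
G(tx)\le F(t)+G(x)^2 .
\]
Fix $x_0\in(0,1)$ with $G(x_0)\le1/4$, and let $t=2^{-j}$. Suppose that $F(t)<G(t^jx_0)^2$. Then $2G(t^{i+1}x_0)\le[2G(t^ix_0)]^2$ for $0\le i<j$, and so $V(2^{-j^2}x_0)\ge2^j\ln2$. For large $j$ this contradicts (\ref{Vlog}). For all large $j$ we therefore have
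\[
\ln[1/F(2^{-j})]\le2V(2^{-j^2}x_0)\le Cj^{2\kappa+2},
\]
and (\ref{crit}) gives $\beta<\infty$.

Our second use of (\ref{res}) removes the energy constraint. For $t<\beta$ let $d\nu_t=e^{tx}dp_*/\E e^{tX_*}$. Every law $q$ of finite mean satisfies
\begin{equation}\label{tilt}
K(q)=D(q\|\nu_t)+t\,m_1(q)-\ln\E e^{tX_*} .
\end{equation}
Take $q$ with mean $m<1$, and let $L\to\infty$ along a sequence on which $L^{-1}\ln[1/\bar G(L)]\to\beta$. By (\ref{res}),
\[
\limsup K(Tq_L)\le K(q)+\beta(1-m).
\]
The laws $Tq_L$ have mean one and converge weakly to $Tq$, which has mean $m$. Hence (\ref{tilt}) and the lower semicontinuity of $D(\cdot\|\nu_t)$ give
\[
\liminf K(Tq_L)\ge K(Tq)+t(1-m).
\]
Let $t\uparrow\beta$. Because $\beta$ is finite, the contribution of the stored energy cancels, and $K(Tq)\le K(q)$.

Now take $q=\nu_{-s}$ with $s>0$, whose mean $m(s)$ is less than one. By (\ref{tilt}), $K(Tq)-K(q)=D(Tq\|q)$, so $Tq=q$. By (\ref{conv}), $\nu_{-s}$ must then be the law of $m(s)X_*$. Write $1/a$ for the variance of $X_*$. The variance of $\nu_{-s}$ is $-m'(s)$, so
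\[
m'(s)=-m(s)^2/a,\qquad m(0)=1 .
\]
It follows that $m(s)=(1+s/a)^{-1}$ and $\E e^{-sX_*}=(1+s/a)^{-a}$. Thus $p_*$ is the gamma law with density proportional to $x^{a-1}e^{-ax}$. Taking moments in $Tp_*=p_*$, we find
\[
\E\epsilon^k=\frac{\Gamma(a+k)\Gamma(2a)}{\Gamma(a)\Gamma(2a+k)},
\]
and these moments identify the law (\ref{beta}).

For the converse we recall the argument of \cite{A1,A2,A3}. A collision with the law (\ref{beta}) preserves the product of two such gamma laws. The relative entropy of the outgoing pair is then at most $2K(p)$ by data processing, and at least $2K(Tp)$ because mutual information is nonnegative. This completes the proof of (I).

We turn to (II). Given the bit $\xi$, draw $X$ and $Y$ independently from the law it selects, and draw $\epsilon$ independently of all three. Let $N$ and $N'$ be conditionally independent Poisson variables with means $s\epsilon X$ and $s\epsilon Y$. Their sum is the count associated with $\epsilon(X+Y)$, whose law is $Tp$ or $Tp_*=p_*$ according to the value of $\xi$. By data processing, and because $N,N'$ are independent given $(\xi,\epsilon)$,
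\begin{equation}\label{key}
I_s(Tp)\le I(\xi;N,N'\,|\,\epsilon)=2\,\E I_{\epsilon s}(p)-I(N;N'\,|\,\epsilon).
\end{equation}
Inserting $I_{\epsilon s}(p)\le(\epsilon s)^rH_r(p)$ gives $H_r(Tp)\le\lambda_rH_r(p)$.

To see that $H_r$ is finite, let $P$ and $Q$ be the laws of $N_s$ under $p$ and $p_*$. The inequality $\ln x\le x-1$ shows that the contribution of the value $k$ to $I_s$ lies between $0$ and $|P_k-Q_k|/2$. The Poisson law with mean $y$ is at $\ell^1$ distance $2y(1-e^{-y})$ from the signed measure $(1-y)\delta_0+y\delta_1$. For $y=sX$, this signed measure has the same average under $p$ and $p_*$. Therefore
\begin{equation}\label{fin}
I_s(p)\le s\int x(1-e^{-sx})\,d(p+p_*).
\end{equation}
In particular, $H_r(p)\le m_r(p)+m_r(p_*)$ for $1\le r\le2$.

The series for $I_s$ converges locally uniformly, since $\PP(N_s\ge k)\le s/k$. So $I_s/s$ is continuous. It tends to zero as $s\to0$ by (\ref{fin}), and as $s\to\infty$ because $I_s\le\ln2$. The supremum defining $H_1$ is therefore attained.

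If $p\ne p_*$, then $P\ne Q$ at every positive resolution, since the generating function of the count determines the Laplace transform of the energy. Given $\epsilon>0$, the joint law of $(N,N')$ differs from the product of its marginals by $(P-Q)\otimes(P-Q)/4\ne0$, where the resolution is now $\epsilon s$. Thus $I(N;N'|\epsilon)>0$ for every $s>0$. Evaluating (\ref{key}) at a maximizer for $Tp$ gives $H_1(Tp)<H_1(p)$.

Finally, put $J(s)=\sup_{0<u\le s}I_u(p)/u$. Iterating (\ref{key}) gives, for every $s_0>0$,
\[
H_1(T^np)\le\max\{\E J(\hat\pi_ns_0),\ s_0^{-1}\ln2\}.
\]
Letting $n\to\infty$ and then $s_0\to\infty$ proves (II).

The same proof applies to any rule $X'=AX+BY$ with random $A,B\in[0,1]$ independent of $X,Y$, provided that $\E(A+B)=1$ and $\E(A^2+B^2)<1$. These conditions force $\PP(AB>0)>0$, and the martingale construction of $p_*$ is unchanged. One replaces $2I_{\epsilon s}$ by $I_{As}+I_{Bs}$ and $\lambda_r$ by $\E(A^r+B^r)$. So (II) also holds for the nondegenerate exchanges with savings considered in \cite{A3}.

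For (III) we first need lower bounds on the stationary density, which we also denote by $p_*$; see \cite{Liu} for related estimates. Let $Z$ be the sum of two independent copies of $X_*$. Then
\[
G(x)=\E F(x/Z),\qquad p_*(x)=\E[w(x/Z)/Z].
\]
The function $F(t)$ is comparable to $\min(t,1)^a$. Hence $\beta<\infty$ by (\ref{crit}), and $G(2x)\le CG(x)$. Since $tw(t)\ge cF(t)$ for $t\le t_0$,
\[
xp_*(x)\ge c\,\E[F(x/Z);Z\ge x/t_0]\ge c\,[G(x)-G(x/t_0)^2].
\]
As $Z$ is unbounded, the first inequality shows that $p_*$ is bounded away from zero on compact subsets of $(0,\infty)$. The second shows that $xp_*(x)\ge cG(x)$ for small $x$. Thus, for each $\sigma\in(0,1)$,
\begin{equation}\label{small}
G(x/\sigma)\le C_\sigma\,xp_*(x)\qquad(0<x\le1).
\end{equation}

For large energies put $v_k=-\ln\bar G(k+1)$. Restricting a collision to $\epsilon\ge1-1/(j+k+2)$ gives
\[
v_{j+k}\le v_j+v_k+C\ln(j+k+2).
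\]
By a theorem of de Bruijn and Erd\H{o}s \cite{dBE}, $v_k/k$ converges for any nonnegative sequence with $v_{j+k}\le v_j+v_k+f(j+k)$, where $f$ is positive and increasing and $\sum f(k)/k^2<\infty$. Hence $\bar G(x)=e^{-\beta x+o(x)}$. The same asymptotics holds for $\PP(Z\ge x)$, which is at least $\bar G(x)$ and at most $C_te^{-tx}$ for each $0<t<\beta$. The event $x+1\le Z\le(1+t_0)x$ therefore has probability $e^{-\beta x+o(x)}$. On this event $w(x/Z)/Z\ge x^{-C}$ for large $x$, so
\begin{equation}\label{large}
p_*(x)\ge e^{-\beta x-o(x)}\qquad(x\to\infty).
\end{equation}

Next we estimate the two quantities that will set the rate. Write $p_n=T^np$ and
\[
\zeta_n=\sup\Big\{\Big|\int\varphi\,d(p_n-p_*)\Big|:\ |\varphi'|\le1,\ |\varphi''|\le1\Big\}.
\]
By (\ref{conv}), $\zeta_n\to0$. Suppose that $m_r(p)<\infty$ and put $\bar r=\min(r,2)$. Following Lindeberg, replace the $X_v$ in (\ref{tree}) one at a time by independent variables with law $p_*$. The linear Taylor terms cancel, and an increment $h\ge0$ leaves a remainder of at most $2\min(h,h^2)\le2h^{\bar r}$. By (\ref{many}),
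\begin{equation}\label{zeta}
\zeta_n\le C\lambda_{\bar r}^{\,n}.
\end{equation}

The second quantity describes the tail. Let $g_n=p_n*p_n$ and $g_*=p_**p_*$. Then $g_n$ is the density of a sum $Z_n$ of two independent trees (\ref{tree}). Given $0<t<\beta$, choose $\tau>0$ with $t'=(e^{t\tau}-1)/\tau<\beta$. Let $\Omega_n$ be the event that $\pi_vX_v\le\tau$ for all ancestors in both trees. Split $g_n=g_n'+g_n''$ into the contributions of $\Omega_n$ and of its complement.

For a fixed weight $\pi$ we have $\E[e^{t\pi X};\pi X\le\tau]\le1+t'\pi\le e^{t'\pi}$. Since $W_n$ is a conditional expectation of $X_*$, it follows that
\begin{equation}\label{good}
\int e^{tz}g_n'\,dz\le(\E e^{t'W_n})^2\le(\E e^{t'X_*})^2<\infty .
\end{equation}
Put $b_n=\int zg_n''\,dz$. By (\ref{many}), $\PP(\Omega_n^c)\le2\tau^{-1}\E[X;\hat\pi_nX>\tau]\to0$. The $Z_n$ are uniformly integrable by (\ref{conv}), so $b_n\to0$.

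If $m_r=m_r(p)<\infty$, we use $b_n\le\sum_v\E[Z_n;\pi_vX_v>\tau]$ and condition on the weights. Separating the term $\pi_vX_v$ from the rest of $Z_n$ gives
\[
b_n\le2m_r\big[\tau^{1-r}\lambda_r^n+\tau^{-r}(\gamma_n+\lambda_r^n)\big],\qquad
\gamma_n=\E\Big[W_n\sum_v\pi_v^r\Big],
\]
where the last sum is over one tree. Splitting that tree at its root gives $\gamma_{n+1}=\lambda_{r+1}(\gamma_n+\lambda_r^n)$. As $\lambda_{r+1}<\lambda_r$, we conclude that
\begin{equation}\label{bad}
b_n\le C\lambda_r^n .
\end{equation}

The main step is the following inequality. There is an absolute constant $C_0$ such that, for every $\eta\in(0,1)$, a suitable $t=t(\eta)<\beta$ and all sufficiently large $n$,
\begin{equation}\label{LY}
K_{n+1}\le C_0\eta K_n+C_\eta(\zeta_n^2+b_n).
\end{equation}
All $K_n$ are finite, since data processing gives $K_{n+1}\le D(g_n\|g_*)\le2K_n$. In the proof of (\ref{LY}), constants without a subscript are absolute.

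Let $\Psi(h)=|h|\ln(1+|h|)$ and $\cN(u)=\int\Psi(u/p_*)\,p_*\,dx$. For $h\ge-1$, the function $\Psi(h)$ is comparable to $(1+h)\ln(1+h)-h$. Hence $\cN(p_n-p_*)$ is comparable to $K_n$, and the difference $\Delta=g_n-g_*$ satisfies
\begin{equation}\label{pair}
\int\Psi(\Delta/g_*)\,g_*\,dz\le CK_n .
\end{equation}
The function $\Psi$ is even and convex, with $\Psi(h)\le h^2$ and $\Psi(kh)\le k^2\Psi(h)$ for $k\ge1$. So $|u|\le\sum_{i=1}^k|u_i|$ implies $\cN(u)\le k\sum_i\cN(u_i)$.

We also need a form of Jensen's inequality. Let $\mathcal Q$ be a positive integral operator and $\rho$ a density. Suppose that $\mathcal Q\rho\le p_*$ and that $\int\mathcal Qf\le\eta\int f$ for all $f\ge0$. Then $\mathcal Q(h\rho)/p_*$ is an average of $h$ with total weight at most one. Since $\Psi(0)=0$,
\begin{equation}\label{Jen}
\cN(\mathcal Q(h\rho))\le\eta\int\Psi(h)\rho .
\end{equation}

Write $w=w_1+w_2$ with $w_1,w_2\ge0$ and $\int w_2\le\eta$, where $w_1$ is smooth and supported in $[\sigma,1-\sigma]$ for some $\sigma>0$. Put $\mathcal Q_if(x)=\int w_i(x/z)f(z)\,dz/z$. Take a smooth nonnegative partition $1=\chi_-+\chi_0+\chi_+$ on $(0,\infty)$, in which $\chi_-$ vanishes for $z\ge\ell$, $\chi_+$ vanishes for $z\le R$, and $\chi_0$ has compact support. The numbers $\ell<1<R$ are chosen below. Then
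\begin{equation}\label{split}
p_{n+1}-p_*=\mathcal Q_2\Delta+\mathcal Q_1(\chi_-\Delta)+\mathcal Q_1(\chi_+\Delta)+\mathcal Q_1(\chi_0\Delta).
\end{equation}
Since $\mathcal Q_2g_*\le p_*$, the first term satisfies $\cN(\mathcal Q_2\Delta)\le C\eta K_n$ by (\ref{Jen}) and (\ref{pair}).

The second term is small because both colliding particles must have low energy. Let $\omega=(p_n+p_*)1_{[0,\ell]}$ and $\mathcal Qf=\mathcal Q_1(1_{[0,\ell]}(f*\omega))$. Since $\Delta=(p_n-p_*)*(p_n+p_*)$, we have $|\mathcal Q_1(\chi_-\Delta)|\le\mathcal Q|p_n-p_*|$. For large $n$, weak convergence gives $\int\omega\le3G(\ell)$, and hence $\int\mathcal Qf\le3G(\ell)\int f$ for $f\ge0$. The function $\mathcal Qp_*$ vanishes for $x>\ell$. For $x\le\ell$, (\ref{small}) gives
\[
\mathcal Qp_*(x)\le3G(\ell)\|w_1\|_\infty\frac{G(x/\sigma)}{x}\le C_\eta G(\ell)\,p_*(x),
\]
with $C_\eta$ independent of $\ell$. For small enough $\ell$ we may therefore apply (\ref{Jen}) with $\rho=p_*$, and we obtain $\cN(\mathcal Q_1(\chi_-\Delta))\le C\eta K_n$.

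For the third term take $t=\beta(1-\sigma/2)$. By (\ref{large}) and the lower bound on compact sets,
\begin{equation}\label{inv}
1/p_*(x)\le C_\eta e^{tz}\qquad\text{for }z\ge1,\quad\sigma z\le x\le(1-\sigma)z .
\end{equation}
Put $\bar g=g_*+g_n'$ and $\Delta_1=\min(|\Delta|,\bar g)$, so that $|\Delta|\le\Delta_1+g_n''$. We have
\[
\Delta_1^2/\bar g\le\min(|\Delta|,\Delta^2/g_*)\le C\,\Psi(\Delta/g_*)\,g_* ,
\]
and hence $\int\Delta_1^2/\bar g\le CK_n$. The Cauchy--Schwarz inequality, followed by (\ref{inv}) and (\ref{good}), gives
\[
\cN(\mathcal Q_1(\chi_+\Delta_1))\le CK_n\int_R^\infty dz\,\bar g(z)\int\frac{w_1(x/z)^2}{z^2p_*(x)}\,dx
\le C_\eta K_n\int_R^\infty\frac{e^{tz}\bar g(z)}{z}\,dz\le\frac{C_\eta}{R}K_n .
\]
The constant does not depend on $R$, so this is at most $\eta K_n$ for large $R$. The remaining part $u=\mathcal Q_1(\chi_+g_n'')$ is bounded by $\|w_1\|_\infty$. By (\ref{inv}),
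\[
\cN(u)=\int u\ln(1+u/p_*)\,dx\le\int_R^\infty g_n''(z)\ln(1+C_\eta e^{tz})\,dz\le C_\eta b_n .
\]

Now $\ell$ and $R$ are fixed. The last term of (\ref{split}) is supported in a compact subset of $(0,\infty)$, where $p_*$ is bounded below. Its value at $x$ is the integral of $\Delta=(p_n-p_*)*(p_n+p_*)$ against $w_1(x/z)\chi_0(z)/z$. The first two $z$-derivatives of this function are bounded uniformly in $x$. Thus $|\mathcal Q_1(\chi_0\Delta)|\le C_\eta\zeta_n$, and $\cN(\mathcal Q_1(\chi_0\Delta))\le C_\eta\zeta_n^2$. Adding the estimates proves (\ref{LY}).

Choose $\eta$ with $C_0\eta<\lambda_2^2$ and iterate (\ref{LY}). Since $\zeta_n\to0$ and $b_n\to0$, we get $K_n\to0$. With (\ref{zeta}) and (\ref{bad}) we get (\ref{upper}).

It remains to show that both terms in (\ref{upper}) are needed. Suppose that $m_r(p)<\infty$ for some $r\in(2,3]$, and that $\mu=m_2(p)-m_2(p_*)\neq0$. Let $\phi_n$ and $\phi_*$ be the Laplace transforms of $p_n$ and $p_*$, and put $d_n=\phi_n-\phi_*$. Then
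\[
d_{n+1}(s)=\E\big[d_n(\epsilon s)\,(\phi_n+\phi_*)(\epsilon s)\big],
\]
so $|d_n(s)|\le C\lambda_2^ns^2$. Define $e_n=\sup_{s>0}s^{-r}|d_n(s)-\mu\lambda_2^ns^2/2|$. Taylor's formula gives $e_0<\infty$. Since $0\le2-\phi_n(s)-\phi_*(s)\le2\min(1,s)\le2s^{r-2}$, the recursion yields $e_{n+1}\le\lambda_re_n+C\lambda_2^n$. Hence $e_n\le C\lambda_2^n$. For a small fixed $s$ we then have $|d_n(s)|\ge|\mu|\lambda_2^ns^2/4$, and Pinsker's inequality gives
\begin{equation}\label{low}
K_n\ge d_n(s)^2/2\ge c\lambda_2^{2n}.
\end{equation}

For the other term, suppose that $K_n\le C\theta^n$ with $\theta<\lambda_r$ and $r>1$. We show that this forces $m_r(p)<\infty$. Apply (\ref{DV}) to $\varphi(x)=(\beta/3)\,x\,1_{x>\Lambda n}$. If $\Lambda$ is large enough, the logarithmic term is $O(\theta^n)$. With (\ref{many}) this gives
\begin{equation}\label{tail}
\E[X;\hat\pi_nX>\Lambda n]\le\E[X_n;X_n>\Lambda n]\le C\theta^n ,
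\end{equation}
where $X$ has law $p$ and is independent of $\hat\pi_n$.

As in Cram\'er's lower bound, reweight the probability by $\hat\pi_n^{r-1}/\lambda_r^n$. The factors of $\hat\pi_n$ remain independent and identically distributed, and their logarithms have a finite mean $-\alpha<0$. Fix $\delta>0$. The law of large numbers for the reweighted measure shows that, under the original one,
\[
\PP\big(|\ln\hat\pi_n+\alpha n|\le\delta n\big)\ge\tfrac12\lambda_r^ne^{(r-1)(\alpha-\delta)n}
\]
for large $n$. With $y_n=\Lambda ne^{(\alpha+\delta)n}$, (\ref{tail}) now implies
\[
y_{n+1}^{r-1}\,\E[X;X>y_n]\le Cn^{r-1}\big(\theta e^{2(r-1)\delta}/\lambda_r\big)^n .
\]
The left side bounds $\E[X^r;y_n<X\le y_{n+1}]$, and the right side is summable for small $\delta$. So $m_r(p)<\infty$.

Consequently $\limsup K_n^{1/n}\ge\lambda_r$ for every $r>r_*$, and by continuity also for $r=r_*$. When $r_*>2$ we have (\ref{low}) as well, and when $r_*\le2$ we have $\lambda_{r_*}>\lambda_2^2$. This proves the lower bound in (\ref{rate}). The upper bound follows from (\ref{upper}), or from $K_n\to0$ if $r_*=1$. The proof of (III) is complete.

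As an example, take the uniform law of \cite{A1}. Here $p_*=e^{-x}$, $K(p)=1-S(p)$ and $\lambda_r=2/(r+1)$, so that $\lambda_2^2=4/9=\lambda_{7/2}$. Every $p\in\cP$ with finite entropy, $m_{7/2}(p)<\infty$ and $m_2(p)\ne2$ satisfies
\[
c\,(4/9)^n\le1-S(T^np)\le C\,(4/9)^n .
\]
This includes $p=4xe^{-2x}$, the example of \cite{A1} rescaled to unit mean. The upper bound fails as soon as a moment of order below $7/2$ diverges. For the Pareto density $2/(1+x)^3$, for instance, (\ref{rate}) gives $2/3$.

Now take $w(t)=1/2+3t(1-t)$, the equal mixture of the laws (\ref{beta}) with $a=1$ and $a=2$. Each component has a monotone free energy, but by (I) the mixture has none, and $K(Tp)>K(p)$ for some $p\in\cP$. Nevertheless $H_1$ decreases strictly at every step away from $p_*$. Here $\lambda_2=19/30$ and $\lambda_4=12/35<\lambda_2^2$, so $K_n=O((19/30)^{2n})$ whenever $K(p)$ and $m_4(p)$ are finite.

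In summary, an $H$-theorem of Boltzmann's form holds in Ulam's problem exactly for the beta laws, while the coarse-grained information (\ref{H}) gives a strict $H$-theorem for every law. For continuous densities with power-like edges, the ordinary relative entropy tends to zero from any finite initial value. It does so exponentially if and only if the initial distribution has a finite moment of some order above one, and the generic rate is (\ref{rate}).

The functional $H_1$ is nonlocal in the energy and does not reduce to the Boltzmann entropy for the uniform law. Statement (I) does not exclude local $H$-functions with a nonlinearity other than $p\ln p$. Whether these exist, and whether (\ref{rate}) holds for singular redistribution laws, remain open.

\begin{thebibliography}{99}
\bibitem{inf} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed. (Wiley, 2006).
\bibitem{MPV} U. Marini Bettolo Marconi, A. Puglisi, and A. Vulpiani, {\em About an H-theorem for systems with non-conservative interactions}, arXiv:1305.6816.
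\bibitem{U} D. Blackwell and R. D. Mauldin, Lett. Math. Phys. {\bf 10}, 149 (1985).
\bibitem{gl} J.-L. L\'opez, R. L\'opez-Ruiz, and X. Calbet, J. Math. Anal. Appl. {\bf 386}, 195 (2012).
\bibitem{DL} R. Durrett and T. M. Liggett, Z. Wahrsch. Verw. Gebiete {\bf 64}, 275 (1983).
\bibitem{A1} S. M. Apenko, Phys. Rev. E {\bf 87}, 024101 (2013); arXiv:1211.2531.
\bibitem{A2} S. M. Apenko, {\em In search of H-theorem for Ulam's redistribution problem}, arXiv:1305.6766.
\bibitem{A3} S. M. Apenko, {\em Clausius inequality and H-theorems for some models of random wealth exchange}, arXiv:1404.6729.
\bibitem{R} U. R\"osler, Stochastic Process. Appl. {\bf 42}, 195 (1992).
\bibitem{MT} D. Matthes and G. Toscani, J. Stat. Phys. {\bf 130}, 1087 (2008).
\bibitem{CJM} F. Cao, P.-E. Jabin, and S. Motsch, {\em Entropy dissipation and propagation of chaos for the uniform reshuffling model}, arXiv:2104.01302.
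\bibitem{BC} A. V. Bobylev and C. Cercignani, J. Stat. Phys. {\bf 94}, 603 (1999).
\bibitem{RY} S. T. Rachev and J. E. Yukich, Ann. Probab. {\bf 17}, 775 (1989).
\bibitem{AW} R. Atar and T. Weissman, {\em Mutual information, relative entropy, and estimation in the Poisson channel}, arXiv:1101.0302.
\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov, and F. G\"otze, Ann. Probab. {\bf 41}, 2479 (2013).
\bibitem{DE} P. Dupuis and R. S. Ellis, {\em A Weak Convergence Approach to the Theory of Large Deviations} (Wiley, 1997).
\bibitem{Liu} Q. Liu, Stochastic Process. Appl. {\bf 95}, 83 (2001).
\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, Indag. Math. {\bf 14}, 152 (1952).
\end{thebibliography}

\end{document}
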